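# Conjugacy and flow equivalence of arbitrary subshifts from their C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto stated C\*-algebraic characterizations of eventual conjugacy and two-sided conjugacy of normal subshifts. We show that the second is false as stated, already for irreducible sofic shifts. We then prove the first, and a corrected form of the second, for all subshifts. The same method characterizes continuous orbit equivalence and flow equivalence of all subshifts, with no positivity or stabilizer hypothesis. In particular, continuous orbit equivalence always implies flow equivalence. This settles a problem raised by Carlsen, Eilers, Ortega and Restorff.

## 1. Introduction

Throughout, $\Lambda_X$ is a nonempty two-sided subshift over a finite alphabet. Its one-sided subshift is $X=\{z^+:z\in\Lambda_X\}$, where $z^+=z_{[0,\infty)}$. We write $\sigma$ for all shift maps, $[\mu]$ for cylinders, and $c^{(n)}=\sum_{i=0}^{n-1}c\circ\sigma^i$.

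A homeomorphism $h:X\to Y$ is a *continuous orbit equivalence* if
$$\sigma^{k(x)}h(\sigma x)=\sigma^{l(x)}h(x)$$
for continuous $k,l:X\to\mathbb Z_{\ge0}$, and likewise for $h^{-1}$. It is an *eventual conjugacy* if, in both directions, one can take $k$ constant and $l=k+1$. A *flow equivalence* is a homeomorphism between the suspensions of $\Lambda_X$ and $\Lambda_Y$ that maps orbits onto orbits and preserves their orientation.

Let $\mathcal K$ be the compact operators, with matrix units $e_{ij}$ ($i,j\geq0$) and diagonal $c_0$. Put $e=e_{00}$.

### Previous results

Matsumoto [M] associates to a normal subshift, meaning an infinite irreducible $\lambda$-synchronizing one, an algebra $\mathcal O_X^{\min}\supset C(X)$ with a gauge action $\rho$. His main theorems assert the following for normal subshifts.

* [M, Theorem 1.4]: eventual conjugacy is equivalent to gauge-equivariant isomorphism of the pairs $(\mathcal O^{\min}_X,C(X))$.
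* [M, Theorem 1.5]: two-sided conjugacy is equivalent to gauge-equivariant isomorphism of the pairs $(\mathcal O^{\min}_X\otimes\mathcal K,C(X)\otimes c_0)$.

He also characterized one-sided conjugacy of normal subshifts [M2], and showed that $\mathcal O_X^{\min}$ with its Cartan subalgebra is a flow invariant up to stable isomorphism [M3].

Brix and Carlsen [BC] treat the larger algebra $\mathcal O_X$ of an arbitrary subshift, and characterize eventual conjugacy in the same way. Their general results on continuous orbit equivalence and flow equivalence require preservation of stabilizers and additional cohomological data. The theorem displayed in their introduction asserts that sofic shifts with effective groupoids are flow equivalent exactly when the pairs $(\mathcal O_X\otimes\mathcal K,C(X)\otimes c_0)$ are isomorphic.

Continuous orbit equivalence implies flow equivalence for irreducible shifts of finite type [MM] and for all shifts of finite type [CEOR]. The implication is stated in [BC] for sofic shifts with effective groupoids. Carlsen, Eilers, Ortega and Restorff raise the problem of determining for which subshifts it holds. They also ask whether a continuous orbit equivalence must preserve eventual periodicity [CEOR, Introduction and Remark 3.1].

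### New results

In §2 we define $\mathcal O_X^{\min}$ for every subshift and show that it is Matsumoto's algebra when $X$ is normal. Let $A_X$ denote either $\mathcal O_X^{\min}$ or $\mathcal O_X$, with the same choice for all subshifts. It is generated by partial isometries $S_a$ indexed by the alphabet. Each $c\in C(X,\mathbb Z)$ gives a circle action $\rho^c_t(S_a)=t^cS_a$, and $\rho=\rho^1$.

An isomorphism $\Phi:A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$ is called **compatible** if
$$(C(Y)\otimes1)\,\Phi(C(X)\otimes e)\subset\Phi(C(X)\otimes e).$$
This is weaker than $\Phi(C(X)\otimes c_0)=C(Y)\otimes c_0$. We say that $\Phi$ **has potential** $c\in C(X,\mathbb Z)$ if
$$(\rho_t\otimes\mathrm{id})\Phi(a\otimes e)=\Phi(\rho^c_t(a)\otimes e)\qquad(a\in A_X,\ t\in\mathbb T).$$

**Theorem A.** *Let $X$ and $Y$ be arbitrary subshifts.*

1. *$X$ and $Y$ are eventually conjugate if and only if there is a gauge-equivariant isomorphism $\Phi:A_X\to A_Y$ with $\Phi(C(X))=C(Y)$.*

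2. *The following are equivalent.*

   (a) *$\Lambda_X$ and $\Lambda_Y$ are conjugate.*

   (b) *There are a gauge-equivariant isomorphism $\Phi:A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$, an integer $k$, and a unitary $u\in M(A_Y\otimes\mathcal K)$ with $(\rho_t\otimes\mathrm{id})(u)=t^ku$, such that*
   $$C(Y)\otimes1\ \subset\ \Phi(C(X)\otimes1)\ \subset\ u\,(C(Y)\otimes1)\,u^*.$$

   (c) *There is an isomorphism $\Phi:A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$ such that $\Phi$ and $\Phi^{-1}$ are compatible and have potential $1$.*

3. *$X$ and $Y$ are continuously orbit equivalent if and only if there is an isomorphism $\Phi:A_X\to A_Y$ with $\Phi(C(X))=C(Y)$ such that $\rho_t\Phi=\Phi\rho^c_t$ and $\rho_t\Phi^{-1}=\Phi^{-1}\rho_t^{c'}$ for some $c\in C(X,\mathbb Z)$ and $c'\in C(Y,\mathbb Z)$.*

4. *$\Lambda_X$ and $\Lambda_Y$ are flow equivalent if and only if there is an isomorphism $\Phi:A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$ such that $\Phi$ and $\Phi^{-1}$ are compatible and have potentials.*

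5. *If $X$ and $Y$ have no periodic points, the conditions on circle actions can be omitted from (3) and (4).*

Part (1) was known for $\mathcal O_X$ [BC], and for $\mathcal O_X^{\min}$ in the normal case [M]. Part (2) corrects [M, Theorem 1.5], weakens the hypothesis of its "if" half, and removes normality. In (3) and (4), nothing is assumed about the signs of the potentials or their sums over periodic orbits.

**Theorem B.** *Every continuous orbit equivalence $X\to Y$ preserves eventual periodicity, and its existence implies that $\Lambda_X$ and $\Lambda_Y$ are flow equivalent.*

The third theorem shows that the more familiar formulations fail.

**Theorem C.** *Among infinite irreducible sofic shifts with $\mathcal O_X=\mathcal O_X^{\min}$ and effective groupoid, there exist:*

(i) *conjugate $\Lambda_X,\Lambda_Y$ such that no isomorphism $A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$ maps $C(X)\otimes c_0$ onto $C(Y)\otimes c_0$;*

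(ii) *$\Lambda_X,\Lambda_Y$ that are not flow equivalent, although $(A_X,C(X))\cong(A_Y,C(Y))$.*

Part (i) disproves the "only if" half of [M, Theorem 1.5]. The two parts disprove both directions of the characterization of sofic flow equivalence quoted above from [BC]. Part (ii) also shows that the potentials in Theorem A(3) and (4) cannot be dropped in general. None of the classification theorems of [M] or [BC] is used below.

## 2. The algebras

Let
$$H_X=\{(x,i-j,x'):\sigma^ix=\sigma^jx'\}.$$
This is a groupoid with range $r(x,k,x')=x$, source $s(x,k,x')=x'$ and degree $\deg(x,k,x')=k$. Points joined by an arrow are *tail equivalent*. Each $c\in C(X,\mathbb Z)$ defines a homomorphism
$$\hat c(x,i-j,x')=c^{(i)}(x)-c^{(j)}(x')\qquad(\sigma^ix=\sigma^jx').$$

Write $H_Xx=s^{-1}(x)$. On $\bigoplus_{x\in X}\ell^2(H_Xx)$ put
$$S_a\delta_{(y,k,x)}=\begin{cases}\delta_{(ay,k+1,x)}&ay\in X,\\0&\text{otherwise.}\end{cases}$$
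Then $\mathcal O_X$ is the C\*-algebra generated by the $S_a$. This is Thomsen's model [T, §4.3] of the algebra studied in [BC].

A bounded function $f$ on $X$ acts by $\delta_\gamma\mapsto f(r\gamma)\delta_\gamma$. Thus $S_\mu S_\mu^*=1_{[\mu]}$, and $S_\mu^*S_\mu$ is the indicator of $\{x:\mu x\in X\}$. The action $\rho^c$ is implemented by $\delta_\gamma\mapsto t^{\hat c(\gamma)}\delta_\gamma$.

Let $\pi_x$ be the representation on $\ell^2(H_Xx)$. By right translation, tail equivalent points give unitarily equivalent representations. Define
$$J_X=\{a\in\mathcal O_X:\pi_{z^+}(a)=0\text{ for a comeagre set of }z\in\Lambda_X\},\qquad \mathcal O_X^{\min}=\mathcal O_X/J_X.$$
The set $J_X$ is a closed ideal. It is invariant under every $\rho^c$, and $J_X\cap C(X)=0$. A related construction, under a meagreness hypothesis on the critical set, is the essential cover of [BHL].

**Proposition 2.1.** *If $X$ is normal, then $\mathcal O_X^{\min}$ is Matsumoto's algebra, with the same generators $S_a$.*

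*Proof.* Let $\Gamma_l(\mu)$ be the set of words of length $l$ that can precede $\mu$. Define $\Gamma_l(x)$ likewise for $x\in X$. A word $\mu$ is $l$-synchronizing if $\Gamma_l(\mu\omega)=\Gamma_l(\mu)$ for all admissible $\mu\omega$. In that case $\Gamma_l(x)=\Gamma_l(\mu)$ for all $x\in[\mu]$, and an admissible word $\xi\mu$ with $|\xi|\le l$ is $(l-|\xi|)$-synchronizing.

Call $x$ regular if it has an $l$-synchronizing prefix for every $l$. Preimages of regular points are regular.

By $\lambda$-synchronization, every word can be followed by a $k$-synchronizing word with $k$ arbitrarily large. Hence, for each $l$, the set of $z$ for which $z^+$ has an $l$-synchronizing prefix is open and dense. By irreducibility, $z^+$ contains every admissible word for comeagrely many $z$. So for a comeagre set of $z$, the tail class of $z^+$ is dense and consists of regular points.

Fix such a $z$. The level $l$ vertices of the minimal $\lambda$-graph system are the sets $\Gamma_l(\mu)$ with $\mu$ $l$-synchronizing. For such a vertex $v$, let $E_v^l$ be the indicator of $\{x:\Gamma_l(x)=v\}$, acting on $\ell^2(H_Xz^+)$. It is nonzero, and it is a product of projections $S_\mu^*S_\mu$ and $1-S_\mu^*S_\mu$.

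At each level the $E_v^l$ sum to $1$, commute with the $S_aS_a^*$, and are refined by the next level. The edge labelled $a$ into $\Gamma_{l+1}(x)$ exists exactly when $ax\in X$, and it starts at $\Gamma_l(ax)$. Therefore $S_a^*E_v^lS_a$ is the sum of the $E_w^{l+1}$ over the edges $v\xrightarrow{a}w$.

These are Matsumoto's defining relations. Any nonzero family satisfying them generates a canonical copy of his algebra [M, Propositions 3.2 and 3.9]. In particular $\ker\pi_{z^+}$ is the same for all these $z$, so it equals $J_X$. ∎

## 3. Proof of Theorem C

We use the Parry–Sullivan theorem: flow equivalence of subshifts is generated by conjugacies and symbol expansions $a\mapsto a\bullet$, where $\bullet$ is a new letter [PS], [M4].

Let $G$ be a finite labelled graph presenting an infinite sofic shift $X$. Assume that $G$ is irreducible, left-resolving (edges with a common endpoint have distinct labels), and predecessor-separated. Then $G$ is the left Fischer cover of $X$. By [M, §4], $\mathcal O_X^{\min}$ is the graph algebra $C^*(G)$, with relations
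$$s_g^*s_g=P_{\operatorname{end}(g)},\qquad P_v=\sum_{\operatorname{start}(g)=v}s_gs_g^*,$$
and $S_a$ is the sum of the $s_g$ over the edges labelled $a$.

Let $Z$ be the one-sided path space and $\lambda:Z\to X$ the labelling map. The inclusion $C(X)\subset C(Z)$ is dual to $\lambda$, and $C(X)'\cap C^*(G)=C(Z)$ [M, Proposition 3.12]. Hence the commutant of $C(X)\otimes c_0$ in $C^*(G)\otimes\mathcal K$ is $C(Z)\otimes c_0$. By Gelfand duality, the set of fibre sizes
$$N(X)=\{|\lambda^{-1}(x)|:x\in X\}$$
is an isomorphism invariant of the pair $(\mathcal O_X^{\min}\otimes\mathcal K,C(X)\otimes c_0)$.

The four graphs below have the three properties required of $G$, as one sees by inspecting incoming paths of length at most two.

### Example (i)

Let $Y$ be presented by the graph with vertices $*,q_1,q_2,q_3,p_0,p_1,p_2,p_3$ and edges
$$*\xrightarrow{a_i}q_i,\qquad q_i\xrightarrow{c_i}p_i,\qquad q_i\xrightarrow{c_i}p_0\qquad(i=1,2,3),$$
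$$p_j\xrightarrow{0}p_j,\qquad p_j\xrightarrow{b_j}*\qquad(j=0,1,2,3).$$
Obtain $X$ by replacing both $c_1$ and $c_2$ by one letter $c$. Since $c_i$ is always preceded by $a_i$, this replacement is a conjugacy $\Lambda_Y\to\Lambda_X$.

To obtain the left Fischer cover of $X$, relabel the graph and delete the edges $q_1\to p_0$ and $q_2\to p_0$. Then add a vertex $q$ with edges
$$*\xrightarrow{a_1}q,\qquad *\xrightarrow{a_2}q,\qquad q\xrightarrow{c}p_0.$$

In either graph, a point not ending in $0^\infty$ contains infinitely many letters $b_j$, and so has exactly one lift. A lift of a point ending in $0^\infty$ is determined by the vertex $p_j$ at which it eventually stays.

In $Y$, the point $0^\infty$ has four lifts, and every other point ending in $0^\infty$ has two. So $N(Y)=\{1,2,4\}$. In $X$, the point $c0^\infty$ has exactly three lifts, ending at $p_0,p_1,p_2$. Thus $N(X)\ne N(Y)$, and the stabilized pairs are not isomorphic.

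### Example (ii)

For $\varepsilon\in\{0,1\}$, let $G_\varepsilon$ have vertices $*$, $r$, and $p_{j,k}$, where $j\in\{0,1\}$ and $k\in\mathbb Z/2$. For all $i,j\in\{0,1\}$ and $k\in\mathbb Z/2$, it has edges
$$*\xrightarrow{d_i}r,\qquad *\xrightarrow{e_j}r,\qquad r\xrightarrow{0}r,\qquad r\xrightarrow{f}*,$$
$$*\xrightarrow{d_i}p_{j,\varepsilon ij},\qquad *\xrightarrow{e_j}p_{j,k},\qquad p_{j,k}\xrightarrow{0}p_{j,k+1},\qquad p_{j,0}\xrightarrow{a_j}*.$$
Let $X_\varepsilon$ be the shift it presents.

*The pairs are isomorphic.* The graphs differ in one edge labelled $d_1$. It is $g:*\to p_{1,0}$ in $G_0$ and $g':*\to p_{1,1}$ in $G_1$. Let $h:p_{1,1}\to p_{1,0}$ be the only edge leaving $p_{1,1}$. Send $s_g$ to $s_{g'}s_h$ and fix the other generators. This respects the relations and defines an isomorphism $C^*(G_0)\to C^*(G_1)$, with inverse $s_{g'}\mapsto s_gs_h^*$.

The induced homeomorphism of path spaces replaces every $g$ by $g'h$. On labels it inserts one $0$ in each block $d_10^na_1$. An occurrence of $g$ outside such a block is followed by $0^\infty$, so there the insertion does not change the label. The inverse deletes one $0$ from each block $d_10^na_1$.

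Hence two paths have the same label exactly when their images do. The isomorphism therefore maps $C(X_0)$ onto $C(X_1)$.

*The shifts are not flow equivalent.* A *past* of $x$ is a sequence $z_{(-\infty,0)}$ with $z\in\Lambda_X$ and $z^+=x$. Consider the property

(P) *there are two points whose set of common pasts is finite and nonempty.*

We check that (P) is a conjugacy invariant. Let $x,x'$ witness it, and let $z,z'$ extend them by a common past. Let $w,w'$ be their images under a conjugacy which, together with its inverse, has coding radius $R$. Then $w_{[-3R,\infty)}$ and $w'_{[-3R,\infty)}$ have a common past. Attach any common past to them and apply the inverse conjugacy. The resulting points agree with $z,z'$ on $[-2R,\infty)$, and with each other on $(-\infty,0)$. This maps the common pasts injectively into those of $x,x'$.

Property (P) is also unchanged by a symbol expansion $\tau$. The pasts of $\tau(x)$ correspond bijectively to those of $x$. A point $\bullet\tau(x)$ shares pasts only with points $\bullet\tau(x')$, and these common pasts correspond to those of $ax$ and $ax'$. So (P) is a flow invariant.

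In $X_0$, take $x$ beginning with $a_0$ and $x'$ beginning with $0a_1$. The all-zero sequence is a common past. A common past cannot end in $e_j0^m$, because $e_j$ excludes $a_{1-j}$. It cannot end in $d_i0^m$, because both $m$ and $m+1$ would have to be even. So $X_0$ has (P).

In $X_1$, suppose that $x,x'$ have a common past, and choose presenting bi-infinite paths. If the past contains a nonzero letter, both paths visit $*$ at the same nonpositive time. Since $*$ has infinitely many pasts, there are infinitely many common pasts.

Otherwise the paths are at vertices $v,v'\ne*$ at time $0$. We claim that one word labels paths from $*$ to both $v$ and $v'$. If $\{v,v'\}=\{p_{0,k},p_{1,k'}\}$, take $d_i0^k$ with $i\equiv k'-k \pmod 2$. In every other case a letter $e_j$ works. Again there are infinitely many common pasts. So $X_1$ does not have (P).

### The algebra $\mathcal O_X$ in these examples

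In all four graphs, each point has the same pasts as the initial vertex of one of its lifts: the unique lift, or the lift ending at $p_0$ or $r$. Thus the left Krieger cover equals the left Fischer cover. The algebra $\mathcal O_X$ and the groupoid of [BC] are those of the left Krieger cover [C], [BC, §2]. So $\mathcal O_X=\mathcal O_X^{\min}$. The groupoid is effective because the graph is irreducible and is not a cycle. ∎

## 4. Orbit maps and automatic positivity

An **orbit map** $(\varphi,c):X\to Y$ consists of continuous maps $\varphi:X\to Y$ and $c:X\to\mathbb Z$ such that, for some $K\ge\max|c|$,
$$\sigma^{K+c(x)}\varphi(x)=\sigma^K\varphi(\sigma x)\qquad(x\in X).\tag{4.1}$$
It induces a groupoid homomorphism
$$\theta:H_X\to H_Y,\qquad\theta(\gamma)=(\varphi(r\gamma),\hat c(\gamma),\varphi(s\gamma)).$$
A homeomorphism is a continuous orbit equivalence exactly when it and its inverse underlie orbit maps. It is an eventual conjugacy exactly when both cocycles can be taken to be $1$.

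A *continuous family of arrows* is a map $\omega\mapsto(x(\omega),n(\omega),x'(\omega))$ on a compact space, with continuous components, such that $\sigma^{K+n}x=\sigma^Kx'$ for one $K\geq\max|n|$. On each piece of a finite clopen partition it has the form
$$(\mu w(\omega),\,|\mu|-|\nu|,\,\nu w(\omega))\tag{4.2}$$
with fixed words $\mu,\nu$.

Such families are closed under products and inverses. Locally, each is a product of families $(x,1,\sigma x)^{\pm1}$. Hence $\theta$ preserves continuous families, and orbit maps can be composed.

A **coarse equivalence** is a pair of orbit maps $(\varphi,c):X\to Y$ and $(\psi,c'):Y\to X$ for which there is $K$ such that
$$\sigma^{K+n(x)}x=\sigma^K\psi\varphi(x)\quad\text{with }|n(x)|\le K,\tag{4.3}$$
and likewise for $\varphi\psi$. The function $n$ need not be continuous. We write $\theta'$ for the homomorphism induced by $(\psi,c')$.

In this section we fix a coarse equivalence, and one $K$ that works in all these identities. Every statement has a symmetric version for $\psi$.

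We will use the following observation.

**(∗)** *Let $T\subset X$ be closed with $\sigma T\subset T$. If each $x\in T$ has some $n\ge1$ with $c^{(n)}(x)\ge1$, then $c^{(n)}\to\infty$ uniformly on $T$.*

Indeed, by compactness these $n$ can be chosen bounded. Every forward orbit then splits into segments of bounded length, each with sum at least $1$.

**Lemma 4.1.** *The fibres of $\varphi$ have bounded size. For some $N\geq1$, the set $E=\{c^{(N)}\le0\}$ is a finite set of isolated points.*

*Proof.* If $\varphi x=\varphi x'$, then (4.3) gives
$$\sigma^ix=\sigma^jx'\quad\text{for some }i,j\le2K.\tag{4.4}$$
So the fibres have at most $M$ points, for some $M$.

Let $\ell(x,x')\le\infty$ be the length of the longest common prefix of $x$ and $x'$. Choose $L$ such that $x_{[0,L)}$ determines $c(x)$ and the first $2K$ letters of both $\varphi(x)$ and $\varphi(\sigma x)$. If $\ell(x,x')\ge L$, then (4.1) gives $\ell(\varphi x,\varphi x')=c(x)+\ell(\varphi\sigma x,\varphi\sigma x')$. By iteration,
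$$\ell(\varphi x,\varphi x')=c^{(n)}(x)+\ell(\varphi\sigma^nx,\varphi\sigma^nx')\quad\text{if }\ell(x,x')\ge n+L.\tag{4.5}$$

We claim that $\varphi$ is locally injective. Suppose that $x\ne x'$, that $\varphi x=\varphi x'$, and that $\ell(x,x')\ge L+2K(M+1)$. In (4.4) we cannot have $i=j$, so assume $i<j$.

Put $q=j-i$ and $y=\sigma^ix'$. Then $\sigma^qy=\sigma^ix$, and $L+qM\le\ell(y,\sigma^qy)<\infty$. By (4.5),
$$\varphi(\sigma^{kq}y)=\varphi(\sigma^{(k+1)q}y)\qquad(0\le k\le M).$$
The points $\sigma^{kq}y$ for $0\le k\le M$ are distinct, because the numbers
$$\ell(\sigma^{kq}y,\sigma^q\sigma^{kq}y)=\ell(y,\sigma^qy)-kq$$
are distinct. This puts $M+1$ points in one fibre, which proves the claim.

Enlarge $L$ so that $\varphi$ is injective on cylinders of length $L$. On the compact set of pairs with $\ell(x,x')=L$, the function $\ell(\varphi x,\varphi x')$ is finite and locally constant. It is therefore bounded by some $B$.

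Let $x$ be non-isolated. Choose $x'\ne x$ so close to $x$ that $\ell(\varphi x,\varphi x')>B$ and $n=\ell(x,x')-L\ge1$. Then (4.5) gives $c^{(n)}(x)\ge1$.

The non-isolated points form a closed set, which is forward invariant because $\sigma$ is locally injective. By (∗), some $c^{(N)}$ is positive on this set. Then $E$ is compact and consists of isolated points, so it is finite. ∎

For $x\in X$ and $n\ge0$, let $R_n$ be the sequence $\varphi(\sigma^nx)$ written on the coordinates $[c^{(n)}(x),\infty)$. Identity (4.1) says that
$$R_n\text{ and }R_{n+1}\text{ agree on }[c^{(n+1)}(x)+K,\infty).\tag{4.6}$$

**Lemma 4.2.** *The point $\varphi(x)$ is eventually periodic if and only if $x$ is.*

*Proof.* Suppose that $x$ is not eventually periodic. Its forward orbit visits $E$ only finitely often, so $c^{(n)}(x)\to\infty$. Hence $c^{(n)}(x)=\max_{k\le n}c^{(k)}(x)$ for infinitely many $n$. For these $n$, (4.6) gives
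$$\sigma^K\varphi(\sigma^nx)=\sigma^{K+c^{(n)}(x)}\varphi(x).$$
The left side takes infinitely many values, because $\sigma^K\varphi$ is finite-to-one. So $\varphi(x)$ is not eventually periodic.

The same holds for $\psi$. Since $\psi\varphi(x)$ is tail equivalent to $x$, the converse follows. ∎

For eventually periodic $x$, let $\operatorname{per}(x)$ be its least eventual period. The isotropy group at $x$ is $\operatorname{per}(x)\mathbb Z$. Define $m(x)\in\mathbb Z$ by
$$\hat c(x,\operatorname{per}(x),x)=m(x)\operatorname{per}(\varphi x).$$
This number is constant on tail classes and is multiplicative under composition. Define $m'$ similarly for $\psi$. Call the coarse equivalence **normalized** if $m\equiv1$ and $m'\equiv1$.

**Lemma 4.3.** *A coarse equivalence can be normalized by changing $c$ and $c'$ at finitely many isolated points. It is already normalized if $c\equiv1$ and $c'\equiv1$. If it is normalized, then $c^{(n)}\to\infty$ uniformly on $X$.*

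*Proof.* Let $(\psi\varphi,d)$ be the composite orbit map, and enlarge $K$ to serve for it as well. Combining (4.1) for this map with (4.3) gives
$$\sigma^{2K+d(x)+n(x)}x=\sigma^{2K+1+n(\sigma x)}x.$$
Hence $d=1+n\circ\sigma-n$ outside the finite set
$$E'=\{x:\sigma^ax=\sigma^bx\text{ for some }0\le a<b\le4K+1\}.$$
So $|d^{(k)}-k|\le2K$ outside the finite set $\bigcup_{j<k}\sigma^{-j}E'$. By continuity, this inequality also holds at every non-isolated point.

Let $p$ be periodic with least period $q$. Suppose that $p$ is non-isolated, or that its orbit misses $E\cup E'$. Letting $k\to\infty$ gives $d^{(q)}(p)=q$, that is, $m(p)m'(\varphi p)=1$. In both cases the orbit misses $E$, so $m(p)>0$. Therefore $m(p)=1$.

Only finitely many periodic orbits remain, and they consist of isolated points. At one point $p$ of each, add $(1-m(p))\operatorname{per}(\varphi p)$ to $c(p)$. Identity (4.1) remains true after enlarging $K$, and now $m\equiv1$. Treat $c'$ in the same way.

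If $c\equiv1$ and $c'\equiv1$, then $d\equiv1$. So $m(p)$ and $m'(\varphi p)$ are positive integers with product $1$.

Finally, suppose that the equivalence is normalized. Then $c^{(n)}(x)\to\infty$ for every eventually periodic $x$. The proof of Lemma 4.2 gives the same for all other $x$. Now apply (∗). ∎

The next construction adapts the passage to two-sided shifts in [MM] and [CEOR, §3].

**Proposition 4.4.** *Suppose that the coarse equivalence is normalized. Then $\Lambda_X$ and $\Lambda_Y$ are flow equivalent. Moreover, there are continuous open maps $\bar\varphi:\Lambda_X\to\Lambda_Y$ and $\bar\psi:\Lambda_Y\to\Lambda_X$ which induce mutually inverse bijections between the sets of orbits, and a constant $K_1$ such that*
$$\sigma^{K_1}(\bar\varphi(z)^+)=\sigma^{K_1}\varphi(z^+),\tag{4.7}$$
*and likewise for $\bar\psi$. If $c\equiv1$ and $c'\equiv1$, then $\bar\varphi$ is a conjugacy.*

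*Proof.* For $z\in\Lambda_X$ put $c(z)=c(z^+)$. Extend $c^{(n)}(z)$ to all $n\in\mathbb Z$ by the rule $c^{(n+1)}(z)-c^{(n)}(z)=c(\sigma^nz)$. Define $R_n$ as before, using $\varphi((\sigma^nz)^+)$.

By Lemma 4.3, $c^{(n)}\to-\infty$ uniformly as $n\to-\infty$. By (4.6), each coordinate of $R_n$ stabilizes as $n\to-\infty$, uniformly in $z$. The limit defines a continuous map $\bar\varphi:\Lambda_X\to\Lambda_Y$ with
$$\bar\varphi(\sigma z)=\sigma^{c(z)}\bar\varphi(z).$$
It satisfies (4.7) with $K_1=K+\sup_{n\le0,\,z}c^{(n)}(z)$. It maps a periodic point $z$ of least period $q$ to a periodic point. By normalization, the image has least period $c^{(q)}(z)$.

We show that $w=\bar\psi\bar\varphi(z)$ lies in the orbit of $z$. By (4.1), (4.3) and (4.7), there is a constant $C$, independent of $z$, such that $\sigma^iz^+=\sigma^jw^+$ for some $i,j\le C$. Applying this to $\sigma^nz$ gives integers $k_n$ with
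$$z_i=w_{i+k_n}\qquad(i\ge n+C).$$
If $z$ is periodic, then so is $w$, and we are done. Otherwise choose $a$ such that $z_{[a,\infty)}$ is not periodic. Then $k_n$ is constant for $n\le a-C$, since two different values would make $z_{[a,\infty)}$ periodic. So $z$ is a shift of $w$.

By symmetry, the induced maps on orbits are mutually inverse. In particular, they also preserve non-periodicity. If $c\equiv1$, then $\bar\varphi$ commutes with $\sigma$ and is bijective on each orbit, so it is a conjugacy.

In general, choose $N$ with $c^{(N)}\ge1$, and put
$$\tau(z,k)=\frac1N\sum_{j=0}^{N-1}c^{(k+j)}(z)\qquad(k\in\mathbb Z).$$
Interpolate linearly to real $k$. Since $\tau(z,k+1)-\tau(z,k)=c^{(N)}(\sigma^kz)/N\geq1/N$, each $\tau(z,\cdot)$ is an increasing homeomorphism of $\mathbb R$. Also $\tau(z,t+1)=c(z)+\tau(\sigma z,t)$. Hence
$$\tilde F(z,t)=(\bar\varphi(z),\tau(z,t))$$
descends to a continuous map $F$ between the suspensions.

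The map $F$ is bijective on the set of orbits. It is also an orientation-preserving bijection on each orbit. For a periodic orbit this follows from $\tau(z,t+q)=\tau(z,t)+c^{(q)}(z)$. By compactness, $F$ is a flow equivalence.

The quotient maps onto the suspensions are local homeomorphisms, so $\tilde F$ is one too. For open $U$, the set $\tilde F(U\times\mathbb R)=\bar\varphi(U)\times\mathbb R$ is therefore open. So $\bar\varphi$ is open. ∎

**Proof of Theorem B.** A continuous orbit equivalence and its inverse form a coarse equivalence. Apply Lemmas 4.2 and 4.3 and Proposition 4.4. ∎

## 5. From algebras to dynamics

In this section $1_U$ also denotes the multiplier $1_U\otimes1$.

**Lemma 5.1.** *Let $b\in A_Y\otimes\mathcal K$ and $\delta>0$. There is $K$ with the following property. If $\|1_Ub1_{U'}\|\ge\delta$ for all clopen $U\ni y$ and $U'\ni y'$, then $\sigma^{K+k}y=\sigma^Ky'$ for some $|k|\le K$. If $(\rho_t\otimes\mathrm{id})(b)=t^{k_0}b$ for all $t$, one can take $k=k_0$.*

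*Proof.* Choose $b_0$ with $\|b-b_0\|<\delta$ which is a finite sum of terms $w\otimes\kappa$, where $w$ is a word in the $S_a$ and $S_a^*$. In the homogeneous case, averaging over the circle lets us assume that all these words have degree $k_0$. Let $K$ bound their lengths.

Since $S_af=(f\circ\sigma)S_a$, each such word of degree $k$ satisfies
$$(f\circ\sigma^{K+k})\,w=w\,(f\circ\sigma^K)\qquad(f\in C(Y)).$$
If $\sigma^{K+k}y\ne\sigma^Ky'$, take for $f$ the indicator of a clopen set separating these two points. This shows that $1_Uw1_{U'}=0$ for small $U,U'$.

If that happened for every word in $b_0$, we would have $\|1_Ub1_{U'}\|<\delta$ for small $U,U'$, a contradiction. ∎

Let $\Phi$ be compatible, and put $j(a)=\Phi(a\otimes e)$ and $p=j(1)$. For $g\in C(Y)$ we have $(g\otimes1)p=p(g\otimes1)p$. Taking adjoints shows that $p$ commutes with $C(Y)\otimes1$. Hence $g\mapsto j^{-1}((g\otimes1)p)$ is a unital $*$-homomorphism $C(Y)\to C(X)$. So there is a continuous map $\varphi:X\to Y$ with
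$$(g\otimes1)p=j(g\circ\varphi).\tag{5.1}$$

**Lemma 5.2.** *If $\Phi$ has potential $c$, then $(\varphi,c)$ is an orbit map. If $Y$ has no periodic points, then $\varphi$ underlies an orbit map without any assumption on potentials.*

*Proof.* Partition $X$ into finitely many cylinders $[\mu]$, with $|\mu|\ge1$, on which $c$ is constant. Let $a$ be the first letter of $\mu$, and put $b=j(1_{[\mu]}S_a)$. This element is homogeneous of degree $c|_{[\mu]}$.

Let $x\in[\mu]$, and let $U\ni\varphi(x)$ and $U'\ni\varphi(\sigma x)$ be clopen. By (5.1),
$$1_Ub1_{U'}=j(1_DS_a),\qquad D=[\mu]\cap\varphi^{-1}U\cap\sigma^{-1}\varphi^{-1}U'.$$
This has norm $1$, because $x\in D\subset[a]$. Lemma 5.1 now gives (4.1).

Without a potential, the same argument with $b=j(S_a)$ gives (4.1) for some bounded function $c$. If $Y$ has no periodic points, then (4.1) determines $c(x)$ uniquely. The finitely many level sets of $c$ are then closed, so $c$ is continuous. ∎

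**Lemma 5.3.** *Let $\Psi:A_Y\otimes\mathcal K\to A_X\otimes\mathcal K$ also be compatible, with associated map $\psi:Y\to X$. If $\Psi\Phi=\operatorname{Ad}u$ for a unitary multiplier $u$, then $\psi\varphi$ and $\varphi\psi$ satisfy (4.3).*

*Proof.* Choose $N$ with $\|p-(1\otimes\sum_{k<N}e_{kk})p\|\le1/2$. Every nonzero projection $p'\le p$ then satisfies
$$\sum_{k<N}\|(1\otimes e_{0k})p'\|\ge1/2.$$
Put $b_k=\Psi((1\otimes e_{0k})p)\,u\in A_X\otimes\mathcal K$. Let $U\ni x$ and $U'\ni\psi\varphi(x)$ be clopen. Using $u1_U=\Psi\Phi(1_U)u$, and (5.1) for both maps, we get
$$1_{U'}b_k1_U=\Psi\big((1\otimes e_{0k})\,j(1_{U\cap(\psi\varphi)^{-1}U'})\big)\,u.$$
So $\|1_{U'}b_k1_U\|\ge1/(2N)$ for some $k<N$. These norms decrease as $U$ and $U'$ shrink, so one $k$, depending on $x$, works for all $U,U'$.

Applying Lemma 5.1 to $b_0,\dots,b_{N-1}$ gives $\sigma^i\psi\varphi(x)=\sigma^jx$ with $i,j$ bounded independently of $x$. This is (4.3), after enlarging $K$. Since $\Phi\Psi=\operatorname{Ad}\Phi(u)$, the same argument applies to $\varphi\psi$. ∎

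**Proof that the algebraic conditions in Theorem A imply the dynamical ones.** In (1) and (3), apply Lemma 5.2 to $\Phi\otimes\mathrm{id}$ and its inverse. The associated maps are mutually inverse homeomorphisms, so they form a continuous orbit equivalence. In (1) both cocycles are $1$.

In (2c) and (4), take $\Psi=\Phi^{-1}$. In (2b), take $\Psi=\Phi^{-1}\circ\operatorname{Ad}u$. In the latter case both maps are gauge-equivariant, and
$$C(Y)\otimes1\subset\Phi(C(X)\otimes1),\qquad C(X)\otimes1\subset\Psi(C(Y)\otimes1).$$
So both are compatible and have potential $1$, and $\Psi\Phi$ is inner.

In all three cases, Lemmas 5.2 and 5.3 give a coarse equivalence, whose cocycles are $1$ in (2). Lemma 4.3 and Proposition 4.4 then give conjugacy in (2) and flow equivalence in (4).

For (5), use the second assertion of Lemma 5.2 in the same arguments. ∎

## 6. From dynamics to algebras

Call a normalized coarse equivalence **strong** if there is a continuous family of arrows $\eta_x=(x,n(x),\psi\varphi x)$ such that
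$$\gamma\,\eta_{s\gamma}=\eta_{r\gamma}\,\theta'\theta(\gamma)\qquad(\gamma\in H_X),\tag{6.1}$$
and likewise on $Y$. Then $\theta$ and $\theta'$ are equivalences of categories. In particular, they are bijective on the set of arrows between any two given points.

Strong equivalences can be composed, because orbit maps preserve continuous families and $m$ is multiplicative.

**Lemma 6.1.**

(a) *A continuous orbit equivalence gives a strong equivalence with $\theta'=\theta^{-1}$ and $\eta$ trivial. For an eventual conjugacy, one can take $c\equiv1$ and $c'\equiv1$.*

(b) *A conjugacy $\Lambda_X\to\Lambda_Y$ gives a strong equivalence with $c\equiv1$, $c'\equiv1$, $n$ constant, and $\varphi,\psi$ surjective.*

(c) *Flow equivalent subshifts admit a strong equivalence.*

*Proof.* (a) Normalize the cocycles by Lemma 4.3. Then $\theta$ is bijective on points, on tail classes and on isotropy groups, so it is bijective.

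The composite $\theta\theta'$ comes from an orbit map $(\mathrm{id},d)$, so $\sigma^{K+d(y)}y=\sigma^{K+1}y$. Thus $\{d\ne1\}$ is finite and clopen. Outside this set, $\theta^{-1}(y,1,\sigma y)=\theta'(y,1,\sigma y)$. Changing $c'$ at finitely many isolated points therefore gives $\theta'=\theta^{-1}$. No changes are needed for an eventual conjugacy.

(b) Compose the conjugacy and its inverse with powers of $\sigma$, so that both become block codes without memory. They induce shift-commuting surjections $\varphi,\psi$ with $\psi\varphi=\sigma^n$ and $\varphi\psi=\sigma^n$. Take $\eta_x=(x,n,\sigma^nx)$, and likewise on $Y$.

(c) By (b) and the Parry–Sullivan theorem, it suffices to treat a symbol expansion $a\mapsto a\bullet$. Let $\varphi$ be the substitution, with $c=1+1_{[a]}$. Let $\psi$ delete the letters $\bullet$, with $c'=1-1_{[\bullet]}$.

Then $\theta'\theta=\mathrm{id}$, and $\varphi\psi(y)=\sigma^{n(y)}y$ with $n=1_{[\bullet]}$. The cocycle of $\theta\theta'$ is
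$$1+1_{[a]}-1_{[\bullet]}=1+n\circ\sigma-n,$$
which gives (6.1) on $Y$. The numbers $m$ and $m'\circ\varphi$ are nonnegative integers with product $1$, so the equivalence is normalized. ∎

### A linking algebra

Fix a strong equivalence.

**Lemma 6.2.** *If $U\subset X$ is clopen, then $1_{\varphi(U)}\in\mathcal O_Y$.*

*Proof.* The sets whose indicators lie in $\mathcal O_Y$ form a Boolean algebra. A two-sided cylinder $[\mu.\nu]$ projects onto the subset of $Y$ with indicator $1_{[\nu]}S_\mu^*S_\mu$. Hence $1_{D^+}\in\mathcal O_Y$ for every clopen $D\subset\Lambda_Y$, where $D^+=\{w^+:w\in D\}$.

We may assume that the first $K_1$ letters of $\varphi(x)$ form a fixed word $\nu$ for $x\in U$. By Proposition 4.4, the set
$$D=\sigma^{K_1}\bar\varphi(\{z:z^+\in U\})$$
is clopen. By (4.7), $\varphi(U)=\nu D^+$. So $1_{\varphi(U)}=S_\nu1_{D^+}S_\nu^*$. ∎

Consider the Hilbert space $\bigoplus_{x\in X}\mathcal H_x$, where
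$$\mathcal H_x=\ell^2(H_Xx)\oplus\ell^2(H_Y\varphi(x)).$$
Let $\mathcal O_X$ act on the first summands and $\mathcal O_Y$ on the second, with units $P$ and $Q$. Both actions are faithful, because $\varphi(X)$ meets every tail class of $Y$.

By the proof of Lemma 4.1, there are finite clopen partitions $(U_i)_{i\geq1}$ of $X$ and $(U'_j)_{j\geq1}$ of $Y$ on whose members $\varphi$ and $\psi$ are injective. For $\gamma\in H_Xx$ and $\beta\in H_Y\varphi(x)$, define on $\mathcal H_x$
$$V_i\delta_\gamma=1_{U_i}(r\gamma)\,\delta_{\theta(\gamma)},\qquad W_j\delta_\beta=1_{U_j'}(r\beta)\,\delta_{\theta'(\beta)\eta_x^{-1}}.$$
Each operator is zero on the other summand. Since $\theta$ and $\theta'$ are equivalences, these are partial isometries, and
$$V_i^*V_i=1_{U_i},\qquad V_iV_i^*=1_{\varphi(U_i)},\qquad gV_i=V_i(g\circ\varphi),$$
$$W_j^*W_j=1_{U'_j},\qquad W_jW_j^*=1_{\psi(U'_j)},\qquad fW_j=W_j(f\circ\psi)\tag{6.2}$$
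for $f\in C(X)$ and $g\in C(Y)$. Let $\mathcal L$ be the C\*-algebra generated by $\mathcal O_X$, $\mathcal O_Y$ and the $V_i$.

**Lemma 6.3.** *We have $P\mathcal LP=\mathcal O_X$ and $Q\mathcal LQ=\mathcal O_Y$. Both $P$ and $Q$ are full in $\mathcal L$, and every $W_j$ lies in $\mathcal L$.*

*Proof.* We first show that $V_i\mathcal O_XV_k^*\subset\mathcal O_Y$. Since $\sum_iV_i^*V_i=P$, the map $b\mapsto[V_ibV_k^*]_{i,k}$ is a $*$-homomorphism. So it suffices to treat $b=S_a$.

Partition $[a]\cap U_i\cap\sigma^{-1}U_k$ into clopen sets $U$ on which $\theta(x,1,\sigma x)$ has the form (4.2), with words $\mu_U,\nu_U$. Evaluating on basis vectors gives
$$V_iS_aV_k^*=\sum_U1_{\varphi(U)}S_{\mu_U}S_{\nu_U}^*.$$
This lies in $\mathcal O_Y$ by Lemma 6.2.

Right translation by $\eta_x^{-1}$ intertwines $\pi_{\psi\varphi x}$ with $\pi_x$. So the symmetric argument gives $W_j\mathcal O_YW_l^*\subset\mathcal O_X$.

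By (6.1),
$$W_jV_i\delta_\gamma=1_{U_i\cap\varphi^{-1}U'_j}(r\gamma)\,\delta_{\eta_{r\gamma}^{-1}\gamma}.$$
By (4.2), this operator is a finite sum of terms $S_\mu S_\nu^*1_U$ with $U$ clopen. So $W_jV_i\in\mathcal O_X$. For $b\in\mathcal O_Y$ it follows that
$$W_jbV_k=\sum_l(W_jbW_l^*)(W_lV_k)\in\mathcal O_X,$$
$$V_i^*bV_k=\sum_j(W_jV_i)^*(W_jbV_k)\in\mathcal O_X.$$
These inclusions identify the two corners.

The identity $P=\sum_iV_i^*QV_i$ shows that $Q$ is full. By (4.3) on $Y$, the finite sum
$$h=\sum_i\ \sum_{|\mu|,|\nu|\le2K}S_\mu S_\nu^*\,V_iPV_i^*\,S_\nu S_\mu^*\in\mathcal O_Y$$
is multiplication by a function that is at least $1$ on $Y$. So $h$ is invertible in $\mathcal O_Y$, and $P$ is full.

Finally, expand the last factor in $W_j=W_jh^{-1}h$. Since $W_j\mathcal O_YV_i\subset\mathcal O_X$, this gives $W_j\in\mathcal L$. ∎

The unitaries $\delta_\gamma\mapsto t^{\hat c(\gamma)}\delta_\gamma$, $\delta_\beta\mapsto t^{\deg\beta}\delta_\beta$ implement a circle action $\alpha$ on $\mathcal L$. It fixes each $V_i$, and restricts to $\rho^c$ on $\mathcal O_X$ and to $\rho$ on $\mathcal O_Y$. This and the symmetric argument give
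$$\rho_t(V_iaV_k^*)=V_i\rho_t^c(a)V_k^*,\qquad\rho_t(W_jbW_l^*)=W_j\rho_t^{c'}(b)W_l^*.\tag{6.3}$$

**Passing to $\mathcal O^{\min}$.** Let $J$ be the closed ideal of elements of $\mathcal L$ that vanish on $\mathcal H_{z^+}$ for comeagrely many $z\in\Lambda_X$. It is $\alpha$-invariant, and $PJP=J_X$.

For $b\in\mathcal O_Y$, the set $\Omega=\{w\in\Lambda_Y:\pi_{w^+}(b)=0\}$ is shift invariant. By (4.7), $b\in J$ exactly when $\bar\varphi^{-1}\Omega$ is comeagre. Continuous open maps pull comeagre sets back to comeagre sets, and $\bar\psi^{-1}\bar\varphi^{-1}\Omega=\Omega$. So $\bar\varphi^{-1}\Omega$ is comeagre exactly when $\Omega$ is. Therefore $QJQ=J_Y$.

When $A=\mathcal O^{\min}$, replace $\mathcal L$ by $\mathcal L/J$. In both cases, $A_X$ and $A_Y$ are now complementary full corners of $\mathcal L$, and (6.2) and (6.3) hold.

**Lemma 6.4.** *Let $P,Q$ be full projections in a unital C\*-algebra $B$, and let $v\in QBP\otimes M_N$ be a partial isometry. There is $T\in M(B\otimes\mathcal K)$ with $T^*T=P\otimes1$, $TT^*=Q\otimes1$ and $Tv^*v=v$.*

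*Proof.* Kasparov's stabilization theorem [K], applied over $PBP$ and $QBQ$, gives Murray–von Neumann equivalences
$$P\otimes1-v^*v\sim P\otimes1,\qquad Q\otimes1-vv^*\sim Q\otimes1.$$
By Brown's lemma [Br, Lemma 2.5], fullness implies $P\otimes1\sim1\sim Q\otimes1$ in $M(B\otimes\mathcal K)$. Add to $v$ a partial isometry from $P\otimes1-v^*v$ to $Q\otimes1-vv^*$. ∎

### Completion of the proof of Theorem A

**Parts (1) and (3).** Use Lemma 6.1(a) with the trivial partitions. Then $V_1^*V_1=P$, $V_1V_1^*=Q$ and $W_1=V_1^*$. By (6.2) and (6.3), $\Phi=\operatorname{Ad}V_1$ has the required properties.

**Part (4), and (2a)⇒(2c).** Use Lemma 6.1(c) or (b), respectively. Put
$$v=\sum_{i\ge1}V_i\otimes e_{i0},\qquad w=\sum_{j\ge1}W_j\otimes e_{j0}.$$
Then $v^*v=P\otimes e$ is orthogonal to $ww^*$, and $w^*w=Q\otimes e$ is orthogonal to $vv^*$. So $v+w^*$ is a partial isometry.

Extend it to $T$ by Lemma 6.4, and let $\Phi=\operatorname{Ad}T:A_X\otimes\mathcal K\to A_Y\otimes\mathcal K$. Then
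$$\Phi(a\otimes e)=v(a\otimes e)v^*,\qquad\Phi^{-1}(b\otimes e)=w(b\otimes e)w^*.$$
By (6.2), both maps are compatible. By (6.3), they have potentials $c$ and $c'$. Together with (3), this also gives the remaining direction of (5).

**(2a)⇒(2b).** Use Lemma 6.1(b). Now $\alpha$ restricts to the gauge action on both corners. It fixes each $V_i$, and $\alpha_t(W_j)=t^{-n}W_j$.

Let $B$ be the C\*-algebra generated by the $V_i$. We have $\sum V_i^*V_i=P$, and $\sum V_iV_i^*\ge Q$ because $\varphi$ is surjective. So $P$ and $Q$ belong to $B$ and are full there. Lemma 6.4, with $v=0$, gives $T\in M(B\otimes\mathcal K)$ from $P\otimes1$ to $Q\otimes1$.

Since $\alpha$ fixes $B$, the isomorphism $\Phi=\operatorname{Ad}T$ is gauge-equivariant. By (6.2), the element $g\circ\varphi+g$ commutes with $B$. Hence
$$\Phi((g\circ\varphi)\otimes1)=g\otimes1\qquad(g\in C(Y)).$$
This is the first inclusion in (2b).

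Apply the same argument to the C\*-algebra $B'$ generated by the $W_j$. It gives $T'\in M(B'\otimes\mathcal K)$ from $Q\otimes1$ to $P\otimes1$ with
$$T'((f\circ\psi)\otimes1)T'^*=f\otimes1\qquad(f\in C(X)).$$
Every element of $PB'Q$ has degree $-n$, so $T'$ does too. Thus $u=TT'$ is a unitary of degree $-n$ in $M(A_Y\otimes\mathcal K)$, and
$$\Phi(f\otimes1)=u((f\circ\psi)\otimes1)u^*.$$
This is the second inclusion. ∎
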